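\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Reflection factorizations and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewis and Reiner showed that Hurwitz moves turn every reflection factorization in a finite Coxeter group into a reduced one followed by pairs of equal reflections. Wegener and Yahiatene gave a uniform proof based on the Bruhat graph. We give a short proof that uses only Euclidean linear algebra. Its main step is that, unless a pair of equal reflections can be produced, Hurwitz moves make the squared displacements of a given vector along the factorization into a convex sequence. The same step yields Carter's lemma and a short proof of Hurwitz transitivity for parabolic quasi-Coxeter elements in Weyl groups.
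\end{abstract}

\maketitle

\section{Introduction}

In the dual approach of Bessis \cite{Bes03}, the elements of a Coxeter group $W$ are written as words in the set $T$ of all reflections. The role of the braid relations is then played by the \emph{Hurwitz moves}, which change two neighboring factors by
\[
(s,t)\longmapsto(sts,s)\qquad\text{or}\qquad(s,t)\longmapsto(t,tst).
\]
For finite $W$, these moves and the cancellation of equal neighbors suffice to shorten any word to the minimal length $\ell_T$. This is \cite[Corollary 1.4]{LR16}, and it is the first main result of \cite{WY23}, stated there as Theorem 1.1. Our purpose is to give an elementary proof.

\begin{theorem}[Lewis--Reiner]\label{thm:main}
Let $(W,S)$ be a finite Coxeter system, let $w\in W$ have reflection length $m$, and let $w=t_1\cdots t_{m+2k}$ with $t_i\in T$ and $k\geq 0$. Then there are a braid $\sigma\in\B_{m+2k}$ and reflections $r_1,\dots,r_m,q_1,\dots,q_k\in T$ such that
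\[
\sigma(t_1,\dots,t_{m+2k})=(r_1,\dots,r_m,q_1,q_1,\dots,q_k,q_k).
\]
\end{theorem}

The theorem is a standard tool, see for instance \cite{LMPS19,Weg26}. The case $w=e$ in a Weyl group goes back to Kanev \cite[Proposition 2.2]{Kan06}, who sorts the factors by their effect on the dominant short root. The proof of Lewis and Reiner rests on a classification of the circuits in finite root systems, partly done by computer. The simplest earlier proof that we know is the uniform one of Wegener and Yahiatene \cite{WY23}. It uses Dyer's canonical generators of reflection subgroups, his description of the Bruhat graph on their cosets, the strong exchange condition, Carter's lemma, and a result on the rank of parabolic closures.

None of these is needed here. We keep one idea from \cite{WY23}: regard a factorization as a path, and use Hurwitz moves to lower the sum of the heights of its vertices. That idea comes from Baumeister, Dyer, Stump and Wegener \cite[Proposition 2.2]{BDSW14}, and has its origin in \cite{Dye01}. In those papers the path lies in the Bruhat graph and the height is the Coxeter length. Our path is that of a single vector $v$ in the reflection representation, and the height is the squared distance from $v$. If no equal neighbors can be produced, then the inequality $4ab\leq(a+b)^2$ shows that the heights along a lowest path form a convex sequence. A closed lowest path is therefore constant, and the theorem follows by counting dimensions. The whole proof consists of Section~\ref{sec:convex} and the first proof in Section~\ref{sec:finite}.

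Convexity also gives a short proof of the second result that is reproved uniformly in \cite{WY23}, as Theorem 1.4. It was first obtained case by case, and for all finite Coxeter groups, in \cite[Theorem 1.1]{BGRW17}.

\begin{theorem}[Baumeister--Gobet--Roberts--Wegener]\label{thm:weyl}
The reduced reflection factorizations of a parabolic quasi-Coxeter element in a Weyl group form a single Hurwitz orbit.
\end{theorem}

This is proved in Section~\ref{sec:weyl} and is not needed for Theorem~\ref{thm:main}. We do not treat the separate results of \cite{WY23} on arbitrary and affine Coxeter groups.

\section{Background}

\subsection{Finite Coxeter groups}
Throughout, $(W,S)$ is a finite Coxeter system and $T$ is the set of conjugates of elements of $S$. Through its geometric representation we regard $W$ as a group of orthogonal maps of a Euclidean space $V$ with inner product $(-\mid-)$, see \cite[Sections 5.3, 5.4 and 6.4]{Hum90}. Each $t\in T$ is then a reflection
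\[
s_\alpha\colon x\longmapsto x-(x\mid\alpha^\vee)\,\alpha,\qquad\text{where }\alpha\neq0\text{ and }\alpha^\vee=2\alpha/(\alpha\mid\alpha).
\]
We write $\Fix(g)$ for the fixed space of an orthogonal map $g$. Such a map is diagonalizable over $\mathbb C$, and its eigenvalues other than $\pm1$ occur in pairs with product $1$. Hence
\begin{equation}\label{eq:det}
\det g=(-1)^{\codim\Fix(g)}.
\end{equation}

\subsection{Reflection factorizations and Hurwitz orbits}
A tuple $(t_1,\dots,t_n)\in T^n$ with product $w$ is a \emph{reflection factorization} of $w$. The least possible $n$ is the \emph{reflection length} $\ell_T(w)$. Factorizations of this length are \emph{reduced}, and they form the set $\Red_T(w)$. A product of $n$ reflections fixes an intersection of $n$ hyperplanes, so
\begin{equation}\label{eq:length}
\codim\Fix(w)\leq\ell_T(w).
\end{equation}

The braid group $\B_n$ acts on $T^n$. Its generator $\sigma_i$ replaces the entries $(s,t)$ in positions $i,i+1$ by $(sts,s)$, and $\sigma_i^{-1}$ replaces them by $(t,tst)$. The orbits are called \emph{Hurwitz orbits}, and we write $\sim$ for lying in the same orbit. Both the product of a tuple and the group generated by its entries are constant on each orbit.

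\section{Convexity and the Hurwitz action}\label{sec:convex}

We begin with an inequality for two reflections.

\begin{lemma}\label{lem:two}
Let $s\neq t$ be reflections, $f$ a linear form on $V$, and $x\in V$. If $f(stx)\leq f(x)$ and $f(tsx)\leq f(x)$, then $f(sx)+f(tx)\leq2f(x)$.
\end{lemma}

\begin{proof}
Write $s=s_\alpha$ and $t=s_\beta$ with $(\alpha\mid\alpha)=(\beta\mid\beta)=2$. As $s\neq t$, the number $c=(\alpha\mid\beta)$ satisfies $c^2<4$. Put
\[
a=f(sx)-f(x)=-(x\mid\alpha)f(\alpha),\qquad b=f(tx)-f(x)=-(x\mid\beta)f(\beta),
\]
and suppose that $a+b>0$. From $stx=sx-(x\mid\beta)(\beta-c\alpha)$ and the symmetric formula we get
\begin{align*}
0\geq f(stx)-f(x)&=a+b+c\,(x\mid\beta)f(\alpha),\\
0\geq f(tsx)-f(x)&=a+b+c\,(x\mid\alpha)f(\beta).
\end{align*}
The last summands of these two lines are both at most $-(a+b)<0$, and their product is $c^2ab$. This gives the contradiction
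\[
(a+b)^2\leq c^2ab\leq\tfrac{c^2}{4}(a+b)^2<(a+b)^2.\qedhere
\]
\end{proof}

\begin{definition}
A tuple of reflections is \emph{pair-free} if no tuple in its Hurwitz orbit has two equal neighboring entries.
\end{definition}

Clearly reduced factorizations are pair-free, and so are the prefixes of a pair-free tuple.

\begin{proposition}\label{prop:convex}
Let $(t_1,\dots,t_n)$ be pair-free and $v\in V$. Then there is $(r_1,\dots,r_n)\sim(t_1,\dots,t_n)$ for which the numbers $d_i=\|r_i\cdots r_1v-v\|^2$, with $d_0=0$, satisfy
\begin{equation}\label{eq:convex}
0\leq d_1-d_0\leq d_2-d_1\leq\dots\leq d_n-d_{n-1}.
\end{equation}
\end{proposition}

\begin{proof}
The Hurwitz orbit is finite, so it contains a tuple $(r_1,\dots,r_n)$ for which $d_1+\dots+d_n$ is minimal. Put $v_i=r_i\cdots r_1v$ and $f=(v\mid-)$. Since $\|v_i\|=\|v\|$, we have $d_i=2\|v\|^2-2f(v_i)$.

Fix $0<i<n$ and write $s=r_i$, $t=r_{i+1}$ and $x=v_i$. Then $s\neq t$, $v_{i-1}=sx$ and $v_{i+1}=tx$. The moves $\sigma_i$ and $\sigma_i^{-1}$ leave every $v_j$ with $j\neq i$ unchanged. They replace $v_i$ by $(sts)v_{i-1}=stx$ and by $tv_{i-1}=tsx$, respectively. By minimality, $f(stx)\leq f(x)$ and $f(tsx)\leq f(x)$. Lemma~\ref{lem:two} now gives $f(v_{i-1})+f(v_{i+1})\leq2f(v_i)$, that is, $d_i-d_{i-1}\leq d_{i+1}-d_i$. Finally, $d_1-d_0=d_1\geq0$.
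\end{proof}

\begin{corollary}\label{cor:fix}
If $(t_1,\dots,t_n)$ is pair-free, then $\Fix(t_1\cdots t_n)=\Fix(t_1)\cap\dots\cap\Fix(t_n)$.
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $v$ be fixed by $w=t_1\cdots t_n$, and choose $(r_1,\dots,r_n)$ as in Proposition~\ref{prop:convex}. Then $d_n=\|w^{-1}v-v\|^2=0$, so all $d_i$ vanish by \eqref{eq:convex}. Thus every $r_i$ fixes $v$, and hence so does the group $\langle r_1,\dots,r_n\rangle=\langle t_1,\dots,t_n\rangle$.
\end{proof}

\section{Reducing factorizations in finite Coxeter groups}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that a pair-free tuple $(t_1,\dots,t_n)$ is reduced. Put $w_i=t_1\cdots t_i$ for $0\leq i\leq n$. Corollary~\ref{cor:fix}, applied to the prefixes, gives
\[
V=\Fix(w_0)\supseteq\Fix(w_1)\supseteq\dots\supseteq\Fix(w_n).
\]
Since $\det w_i=(-1)^i$, every inclusion is strict by \eqref{eq:det}. Together with \eqref{eq:length} this yields
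\begin{equation}\label{eq:codim}
n\leq\codim\Fix(w_n)\leq\ell_T(w_n)\leq n,
\end{equation}
as claimed.

We now use induction on $k$, the case $k=0$ being trivial. For $k>0$ the given factorization is not reduced, so some tuple in its orbit has two equal neighbors $(q,q)$. The moves
\[
(q,q,t)\sim(q,qtq,q)\sim(t,q,q)
\]
carry this pair to the right end. The first $m+2(k-1)$ entries then have product $w$, and we apply the induction hypothesis to them.
\end{proof}

\begin{remark}
The proof tells us how to find the braid. If a factorization is not reduced, then there are an index $i$ and a vector $v\in\Fix(w_i)\setminus\Fix(w_{i-1})$. Apply single Hurwitz moves to the first $i$ entries for as long as one of them lowers $d_1+\dots+d_i$. When this stops, two neighbors are equal. Otherwise the proofs of Proposition~\ref{prop:convex} and Corollary~\ref{cor:fix} would show that $t_1,\dots,t_i$ all fix $v$.
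\end{remark}

Carter's lemma \cite[Lemma 3]{Car72}, which both \cite{LR16} and \cite{WY23} use as an input, comes out as a consequence.

\begin{corollary}[Carter]\label{cor:carter}
A reflection factorization $w=s_{\alpha_1}\cdots s_{\alpha_n}$ is reduced if and only if $\alpha_1,\dots,\alpha_n$ are linearly independent. In that case they form a basis of $\Fix(w)^\perp$.
\end{corollary}

\begin{proof}
A reduced factorization is pair-free. So the $\alpha_i$ span $\Fix(w)^\perp$ by Corollary~\ref{cor:fix}, and this space has dimension $n$ by \eqref{eq:codim}. Conversely, Hurwitz moves preserve the span of the $\alpha_i$. If it has dimension $n$, the tuple is therefore pair-free, and hence reduced.
\end{proof}

\section{Hurwitz transitivity in Weyl groups}\label{sec:weyl}

In this section $W$ is the Weyl group of a reduced crystallographic root system $\Phi\subseteq V$. Thus $T=\{s_\alpha\mid\alpha\in\Phi\}$ and $(\alpha\mid\beta^\vee)\in\ZZ$ for all $\alpha,\beta\in\Phi$. A subgroup is \emph{parabolic} if it is conjugate to one generated by a subset of $S$. An element is a \emph{parabolic quasi-Coxeter element} if it has a reduced reflection factorization whose entries generate a parabolic subgroup.

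We quote two textbook facts. Here a root system is a finite set $\Psi$ of non-zero vectors with $\Psi\cap\RR\gamma=\{\pm\gamma\}$ and $s_\gamma\Psi=\Psi$ for all $\gamma\in\Psi$.
\begin{enumerate}
\item[(F1)] A parabolic subgroup $P$ contains $s_\beta$ for every $\beta\in\Phi$ that is orthogonal to the fixed space of $P$ \cite[Proposition 1.10]{Hum90}.
\item[(F2)] If $\Psi$ is a root system, then every reflection in the group $\langle s_\gamma\mid\gamma\in\Psi\rangle$ equals $s_\gamma$ for some $\gamma\in\Psi$ \cite[Proposition 1.14]{Hum90}.
\end{enumerate}

\begin{definition}
Linearly independent roots $\alpha_1,\dots,\alpha_n\in\Phi$ are \emph{saturated} if every $\beta\in\Phi$ in their real span satisfies $\beta\in\sum_i\ZZ\alpha_i$ and $\beta^\vee\in\sum_i\ZZ\alpha_i^\vee$.
\end{definition}

By linear independence, a subfamily of a saturated family is saturated. The next lemma is the easy direction of the lattice criterion of Baumeister and Wegener \cite{BW18}. We include the argument.

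\begin{lemma}\label{lem:saturated}
Let $\alpha_1,\dots,\alpha_n\in\Phi$. If $(s_{\alpha_1},\dots,s_{\alpha_n})$ is reduced and generates a parabolic subgroup $P$, then $\alpha_1,\dots,\alpha_n$ are saturated.
\end{lemma}

\begin{proof}
The $\alpha_i$ are independent by Corollary~\ref{cor:carter}. Let $\beta\in\Phi$ lie in their span, so that $s_\beta\in P$ by (F1). The union of the orbits $P\alpha_i$ is a root system whose reflections generate $P$. By (F2) we thus have $\beta=g\alpha_j$, and hence $\beta^\vee=g\alpha_j^\vee$, for some $g\in P$ and some $j$. Since $\Phi$ is crystallographic, the lattices $\sum_i\ZZ\alpha_i$ and $\sum_i\ZZ\alpha_i^\vee$ are stable under each $s_{\alpha_i}$, and therefore under $g$.
\end{proof}

As in \cite{WY23}, we prove transitivity by bringing the last factor into place.

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By Lemma~\ref{lem:saturated} it suffices to prove the following: if $\alpha_1,\dots,\alpha_n$ are saturated and $w=s_{\alpha_1}\cdots s_{\alpha_n}$, then every element of $\Red_T(w)$ is Hurwitz equivalent to $(s_{\alpha_1},\dots,s_{\alpha_n})$. Note that $\ell_T(w)=n$ by Corollary~\ref{cor:carter}. We use induction on $n$, the case $n=0$ being trivial.

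Choose $v\in V$ with $(v\mid\alpha_n^\vee)=1$ and $(v\mid\alpha_i^\vee)=0$ for $i<n$. Then $w^{-1}v=v-\alpha_n$. Let $(r_1,\dots,r_n)\in\Red_T(w)$. By Proposition~\ref{prop:convex} we may assume that it satisfies \eqref{eq:convex}. We have $d_n=\|\alpha_n\|^2>0$. Let $j$ be minimal with $d_j>0$, and write $r_j=s_\beta$ with $\beta\in\Phi$. Then
\[
r_j\cdots r_1v=r_jv=v-p\beta,\qquad\text{where }p=(v\mid\beta^\vee)\neq0.
\]
By Corollary~\ref{cor:carter}, the root $\beta$ lies in $\Fix(w)^\perp$, which is the span of the $\alpha_i$. The coefficient of $\alpha_n^\vee$ in $\beta^\vee$ is $p$, so the coefficient of $\alpha_n$ in $\beta$ is $p'=p\|\beta\|^2/\|\alpha_n\|^2$. By saturation, $p$ and $p'$ are integers, and they are non-zero of the same sign. Hence
\[
d_j=p^2\|\beta\|^2=pp'\|\alpha_n\|^2\geq d_n.
\]
On the other hand, \eqref{eq:convex} and $d_{j-1}=0$ give $d_n\geq(n-j+1)d_j$. This forces $j=n$. Consequently $v-p\beta=w^{-1}v=v-\alpha_n$, and so $r_n=s_{\alpha_n}$. Now $(r_1,\dots,r_{n-1})$ is a reduced factorization of $s_{\alpha_1}\cdots s_{\alpha_{n-1}}$, and the induction hypothesis finishes the proof.
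\end{proof}

\end{document}
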